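\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{beurling}{Beurling's estimates}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\clC}{\overline \C}
\newcommand{\clD}{\overline \D}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\SSS}{\mathcal S}

\begin{document}

\title[Hamilton's problem for basins of entire functions]{Hamilton's problem for basins of entire functions of finite order}
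\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 37F10, 37F35. Secondary 30C85, 30D05.}

\begin{abstract}
Let $f$ be a transcendental entire function of finite order. We prove that every component of every attracting or parabolic basin of $f$ has boundary of Hausdorff dimension greater than $1$. Nothing is assumed about the singular values of $f$ or the degree of $f$ on the basin. For such functions this answers a question of Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik, which is the case of basins in a problem of Hamilton from Hayman's list. The boundary of an immediate component contains a conformal repeller of dimension greater than $1$, and its harmonic measure is singular with respect to length. These two assertions also hold for a wide class of functions of infinite order, and for basins of finite degree of all entire functions in the Speiser class $\SSS$.
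\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A simply connected attracting basin of a rational map has either an analytic boundary or a boundary of Hausdorff dimension greater than $1$. This dichotomy is due to A.~Zdunik \cite{Z1,Z2} and F.~Przytycki \cite{P2}, and goes back to R.~Bowen's work on quasi-circles \cite{Bo}; for a recent contribution see \cite{GX}. In the second case the boundary contains a conformal repeller of dimension greater than $1$. By a conformal repeller of a holomorphic map $F$ we mean a compact set $X$ with $F(X)\subset X$, on which $|(F^k)'|>1$ for some $k$.

In Problem~2.76 of Hayman's list \cite{HL}, D.~Hamilton asked whether the boundary of a Fatou component of an entire function has dimension greater than $1$, unless it is a circle or a line. This fails for Siegel discs \cite{ABC} and for wandering domains \cite{Bi}. Accordingly, K.~Bara\'nski, B.~Karpi\'nska, D.~Mart\'i-Pete, L.~Pardo-Sim\'on and A.~Zdunik asked in \cite{BKMPZ} whether $\dim_H\partial U>1$ for every component $U$ of an attracting or parabolic basin of a transcendental entire function $f$.

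For attracting basins of exponential maps this had been proved in \cite{BKZ1}; see also \cite{BD}. The strongest results known to us are those of \cite{BKMPZ}. Let $U$ be an immediate component of period $p$. The answer is positive if $U$ is attracting and bounded. It is also positive if $f$ is in the class $\B$ (its singular set $\Sing(f)$ is bounded), the map $f^p:U\to U$ has infinite degree, and the singular values of this map lie in a compact subset of $U$. In the parabolic case the second result requires, in addition, that the parabolic point is not in $\overline{\Sing(f^p)}$.

These theorems say nothing about unbounded basins of finite degree, such as those of $z-1+e^{-z}$, or about unbounded basins of maps outside $\B$. One difficulty is that the singular values may be dense in $\partial U$, so that no disc meeting $\partial U$ carries all the inverse branches of $f$. Another is that the boundary is not compact. The Pesin theory for such boundaries, developed by A.~Jov\'e \cite{J}, assumes the integrability of $\ln|f'|$ and of the logarithm of the distance to $\Sing(f)$ with respect to harmonic measure.

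We replace all these hypotheses by a mild bound on the maximum modulus $M(r,f)$.

\begin{thmA}
Let $f$ be a transcendental entire function and let $U$ be an immediate component, of period $p$, of an attracting or parabolic basin of $f$. Suppose that $U$ is bounded, or that
\begin{equation}\label{eq:growth}
\int_1^\infty\frac{\ln^+\ln^+M(r,f)}{r^{3/2}}\,dr<\infty .
\end{equation}
Then$:$
\begin{itemize}
\item[(a)] $\partial U$ contains a conformal repeller of $f^p$ of Hausdorff dimension greater than $1$, whose points are accessible from $U$,
\item[(b)] the harmonic measure of $U$ is concentrated on a set of zero length.
\end{itemize}
If $f$ has finite order, then $\dim_H\partial W>1$ for every component $W$ of every attracting or parabolic basin of $f$.
\end{thmA}

Condition \eqref{eq:growth} holds for all functions of finite order, and more generally whenever $M(r,f)\le\exp\exp(r^\sigma)$ for some $\sigma<1/2$ and all large $r$. In the Speiser class $\SSS$, consisting of the maps with finitely many singular values, it can be replaced by a condition on the degree.

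\begin{thmB}
Let $f\in\SSS$ be a transcendental entire function and let $U$ be an immediate component, of period $p$, of an attracting or parabolic basin. If $f^p$ has finite degree on $U$, then the assertions \textup{(a)} and \textup{(b)} of Theorem~A hold, and $\dim_H\partial W>1$ for every Fatou component $W$ which is eventually mapped into $U$.
\end{thmB}

For $f\in\SSS$ the map $f^p:U\to U$ has finitely many singular values, so attracting basins of infinite degree are covered by \cite[Theorem~A]{BKMPZ}. Hence Theorem~B completes the answer for attracting basins in the class $\SSS$. We make no claim about unbounded basins of functions which violate \eqref{eq:growth} and are not covered by Theorem~B.

Our starting point is the proof of Bowen's formula for the class $\SSS$ by K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik \cite{BKZ2}, which builds on \cite{P1}. It shows that hyperbolicity is not needed to construct large repellers. One works at points which are not approached exponentially fast by the singular values (the GPS points of \cite{BKZ2}). If the inverse branches which end in a fixed compact set have a large sum of derivatives, they can be closed up into an iterated function system of large pressure. We observe that this does not require the singular set to be finite. A typical point at hyperbolic distance $s$ from a base point of $U$ lies in a disc where $f$ has only $e^{\gamma s}$ critical points, with $\gamma$ small. Since its distance to $\partial U$ is exponentially small at a fixed rate, it usually stays away from all of them.

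Several other ideas are borrowed. The excess of the dimension over $1$ comes from the fluctuations of the derivative of the Riemann map, as in \cite{Z1,P2} and \cite{BJ}. The invariant measures on the boundary are those of C.~Doering and R.~Ma\~n\'e \cite{DM}. Our good points are close in spirit to the almost isometric backward orbits of inner functions studied by O.~Ivrii and M.~Urba\'nski \cite{IU}. The repeller is attached to $\partial U$ by a tree of paths, as in \cite{PZ}.

Section~\ref{sec:notat} fixes the notation, and Section~\ref{sec:lem} contains estimates for the Green and Martin functions of $U$. In Section~\ref{sec:good} we define good points and show that they are abundant under an integrability condition. This condition is checked for the maps of Theorem~A in Section~\ref{sec:growth}. Section~\ref{sec:osc} deals with the Riemann map, and in Section~\ref{sec:bowen} we construct the repeller and prove Theorem~A. Theorem~B is proved in Section~\ref{sec:S}.

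\section{Notation}\label{sec:notat}

Throughout, $f$ is a transcendental entire function with Julia set $J(f)$, and $U$ is an immediate component of period $p$ of an attracting or parabolic basin. We set $F=f^p$ and denote by $\zeta$ the limit of $F^n$ on $U$. The Fatou component containing $f^j(U)$ is denoted by $U_j$. All $U_j$ are simply connected by the maximum principle. In the parabolic case $m$ is the number of attracting directions at $\zeta$, and in the attracting case $m=0$.

We write $\D(x,r)$ for Euclidean discs, $\D$ for the unit disc, $\HH$ for the upper half-plane, $dA$ for area, and $\lambda$ for the normalised Lebesgue measure on $\T=\partial\D$. Let
\[
\delta(x)=\dist(x,J(f)),
\]
which for $x\in U_j$ is the distance to $\partial U_j$. The letters $c,C$ stand for positive constants which may change from line to line, and $\asymp$ means comparability up to such constants.

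Fix a Riemann map $\varphi:\D\to U$, with $\varphi(0)=\zeta$ in the attracting case. Let $G=-\ln|\varphi^{-1}|$ be the Green function with pole $\varphi(0)$. By the Koebe theorem,
\begin{equation}\label{eq:koebe}
\tfrac14(1-|z|)|\varphi'(z)|\le\delta(\varphi(z))\le2(1-|z|)|\varphi'(z)|.
\end{equation}
For $s\ge1$ and $\xi\in\T$ put
\[
r_s=1-e^{-s},\qquad x_s(\xi)=\varphi(r_s\xi).
\]
In the variable $x=x_s(\xi)$ we have $e^{-s}\le G(x)\le1$ and $d\lambda\,ds\asymp G\,\delta^{-2}dA$.

A holomorphic map $h$ is \emph{almost affine} on $\D(x,R)$ if $h'(x)\ne0$ and $|h'/h'(x)-1|\le1/10$ on this disc. It is then univalent, and for $r\le R$,
\begin{equation}\label{eq:affine}
\D(h(x),0.9\,r|h'(x)|)\subset h(\D(x,r))\subset\D(h(x),1.1\,r|h'(x)|).
\end{equation}
If $h=F^n$, $x\in U$ and $R\ge2\delta(x)$, the invariance of $J(f)$ and of its complement gives
\begin{equation}\label{eq:delta}
0.9\,|h'(x)|\delta(x)\le\delta(h(x))\le1.1\,|h'(x)|\delta(x).
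\end{equation}

\section{Green and Martin functions}\label{sec:lem}

We recall two consequences of Beurling's projection theorem (see e.g.~\cite[Chapter~III]{GM}). Let $V\subsetneq\C$ be a simply connected domain, and let $A$ be a closed disc or the complement of an open disc. Denote by $h_A(y)$ the probability that Brownian motion started at $y\in V$ reaches $A$ before leaving $V$. The function $h_A$ is superharmonic on $V$ and equals $1$ on $A\cap V$.

\begin{beurling}
If $A=\clD(a,\rho)$ is not contained in $V$, then $h_A(y)\le C(\rho/|y-a|)^{1/2}$. If $A=\C\setminus\D(y,R)$, then $h_A(y)\le C(\dist(y,\partial V)/R)^{1/2}$. The constant $C$ is absolute.
\end{beurling}

We now define a function $u$ on $U$. In the attracting case, $u=G$. In the parabolic case we choose a conformal map $\Psi:\HH\to U$ such that the Denjoy--Wolff point of $\Psi^{-1}\circ F\circ\Psi$ is $\infty$, and we set $u=\im\Psi^{-1}$. In this case $U$ contains a petal on which $F$ is conjugate to $w\mapsto w+1$ on a right half-plane. Therefore
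\begin{equation}\label{eq:step}
\text{the hyperbolic distance in $U$ between $F^n(x)$ and $F^{n+1}(x)$ tends to $0$.}
\end{equation}
In the sums below, only preimages lying in $U$ are counted.

\begin{lem}\label{lem:u}
For $a\in U$ we have $\sum_{x\in F^{-1}(a)}u(x)\le u(a)$. In particular, $u\circ F\ge u$. On the set $\{G\le1\}$ we have $u\ge cG$ and $u\circ F\ge u+cG$.
\end{lem}

\begin{proof}
By Littlewood's inequality for the Green function $G_U$,
\[
\sum_{x\in F^{-1}(a)}G_U(x,y)\le G_U(a,F(y)).
\]
In the attracting case take $y=\zeta$. In the parabolic case take $y=\Psi(i\tau)$, multiply by $\tau/2$ and let $\tau\to+\infty$. We have $\frac\tau2G_U(x,\Psi(i\tau))\to u(x)$, and by the Julia--Wolff theorem $\Psi^{-1}(F(y))/(i\tau)$ tends to a finite limit $\alpha\ge1$. So the right-hand side tends to $u(a)/\alpha$, and the first assertion follows.

The function $u\circ F-u$ is non-negative and superharmonic. It does not vanish identically, because $F$ is not conjugate on $U$ to a rotation or, by \eqref{eq:step}, to a translation of $\HH$. By the maximum principle, every positive superharmonic function on $U$ is at least $cG$ on $\{G\le1\}$. This gives the remaining assertions.
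\end{proof}

The next estimate sums over all generations of preimages at once. It allows us to treat the two types of basins together.

\begin{lem}\label{lem:count}
If $k\ge2$ and $u(a)\le1$, then
\[
\sum_{n=0}^\infty\ \sum_{\substack{x\in F^{-n}(a)\\ e^{-k}\le G(x)\le1}}G(x)\le Ck\,u(a).
\]
\end{lem}

\begin{proof}
\end{proof}
\begin{proof}
Put $\ell=\ln^+(Ce^ku)$, with $C$ so large that $Ce^ku\ge1$ on $\{e^{-k}\le G\le1\}$. The function $v=u\cdot(\ell\circ F-\ell)$ is non-negative. On $\{e^{-k}\le G\le1\}$, Lemma~\ref{lem:u} gives $v\ge u\ln(1+cG/u)\ge c'G$. By the same lemma, for every $b\in U$,
\[
\sum_{x\in F^{-1}(b)}\big(u(x)\ell(x)+v(x)\big)=\ell(b)\sum_{x\in F^{-1}(b)}u(x)\le u(b)\ell(b).
\]
Iterating this inequality, we get
\[
\sum_{n\ge1}\sum_{x\in F^{-n}(a)}v(x)\le u(a)\ell(a)\le Ck\,u(a).
\]
The term with $n=0$ is at most $Cu(a)$.
\end{proof}

\begin{lem}\label{lem:parab}
In the parabolic case the following hold.
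\begin{itemize}
\item[(a)] The function $u$ is bounded outside every neighbourhood of $\zeta$.
\item[(b)] Let $N$ be a sufficiently small disc centred at $\zeta$. If $y\in U\cap N$ and $\delta(y)\le c|y-\zeta|^{m+1}$, then $F^l(y)\notin N$ for some $l\ge1$. For the least such $l$, the map $F^l$ is univalent on $\D(y,c|y-\zeta|^{m+1})$.
\end{itemize}
\end{lem}

\begin{proof}
We use the standard description of petals and sepals by Fatou coordinates (see \cite[\S10]{Mi} and \cite{BE}).

For large $L$, the inverse of the attracting Fatou coordinate of $U$ is univalent near the closure of $\{\re w>L\}\cup\{|\im w|>L\}$. It maps this set onto a domain $P_L\subset U$, which absorbs all orbits in $U$ and shrinks to $\zeta$ as $L\to\infty$. Every point of $\partial P_L\setminus\{\zeta\}$ is mapped by some iterate of $F$ into the compact part of $\partial P_L$ where $L-1\le\re w\le L$. As $u\circ F\ge u$, we get $u\le C$ on $\partial P_L\setminus\{\zeta\}$. The set $\{u>C\}$ is connected and forward invariant, so it meets $P_L$ and hence lies in $P_L$. This proves (a).

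Let $\beta$ denote the inverse of one of the $m$ repelling Fatou coordinates. It is univalent on a half-plane $\{\re w<-L_0\}$ and satisfies $F(\beta(w))=\beta(w+1)$. Near $\zeta$, the set $J(f)\setminus\{\zeta\}$ is covered by the images under these maps of a horizontal half-strip, on a neighbourhood of which $|\beta'|\asymp|\beta-\zeta|^{m+1}$. Hence, for small $c$, the disc in (b) lies in $\beta(\D(w,1))$ for a point $w$ of the half-strip. The iterates of $F$ are univalent on this set until $\re w+l$ reaches $[-L_0-3,-L_0-2]$. At that moment the image is at a definite distance from $\zeta$, so it is outside $N$.
\end{proof}

In the parabolic case we fix a disc $N$ as in Lemma~\ref{lem:parab}. In the attracting case $N=\emptyset$. Put
\[
E=U\setminus N.
\]
For $0<t\le1$ let $\nu_t$ be the arc length on $\{u=t\}$ multiplied by $|\nabla u|$. In the attracting case, $\nu_t/2\pi$ is the harmonic measure of $\{u>t\}$ at $\zeta$. In the parabolic case, $\nu_t$ is the image under $\Psi$ of the Lebesgue measure on $\{\im z=t\}$. In both cases,
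\begin{equation}\label{eq:ball}
\nu_t(A)\le Ct\quad\text{for sets $A\subset U$ of bounded hyperbolic diameter.}
\end{equation}
By the Koebe theorem, $|\nabla u|\asymp u/\delta$ on $\{u\le1\}$. So the coarea formula gives, for Borel functions $\Phi\ge0$,
\begin{equation}\label{eq:coarea}
\int_{E\cap\{u<1\}}\Phi\,\frac{u}{\delta^2}\,dA\asymp\int_0^\infty\Big(\int_E\Phi\,d\nu_{e^{-s}}\Big)ds.
\end{equation}

\begin{lem}\label{lem:level}
For every $t>0$ the set $E\cap\{u\ge t\}$ is a compact subset of $U$. Let $Z\subset\C$ be closed and discrete. Then for $0<t\le1$, $0\le j\le p$ and $R\ge1$,
\[
\nu_t(E)\le C,\qquad \nu_t\{x\in E:|f^j(x)|>R\}\le CR^{-1/2}.
\]
Moreover, if $a\in Z$ and $\D(a,2\rho)$ meets $\partial U_j$, then
\[
\nu_t\{x\in E:f^j(x)\in\D(a,\rho)\}\le C\rho^{1/2}.
\]
The constant $C$ may depend on $N$ and $Z$, but not on $t,R,a,\rho$.
\end{lem}

\begin{proof}
Take a small circle $\Gamma$ centred at $\zeta$ such that $f^j(\Gamma)\cap Z=\emptyset$ for $0\le j\le p$. We choose it inside $\{u>1\}$ in the attracting case and inside $N$ in the parabolic case. We claim that every non-negative superharmonic function $h$ on $U$ satisfies
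\begin{equation}\label{eq:super}
\int_Eh\,d\nu_t\le C\sup_{\Gamma\cap U}h .
\end{equation}
In the attracting case this follows from the strong Markov property, since Brownian motion started at $\zeta$ meets $\Gamma$ before $\{u=t\}$. The compactness assertion is obvious in this case.

Consider the parabolic case and put $y_\tau=\Psi(i\tau)$. By Lemma~\ref{lem:parab}, for large $\tau$ the point $y_\tau$ is close to $\zeta$, and
\begin{equation}\label{eq:Gtau}
G_U(\cdot,y_\tau)\le C/\tau\quad\text{outside any fixed neighbourhood of $\zeta$.}
\end{equation}
Thus, on $E$, the function $\tau G_U(\cdot,y_\tau)$ is at most a constant times the probability of reaching $\Gamma$ before leaving $U$. Applying Beurling's estimates and letting $\tau\to\infty$, we get $u(x)\le C\min(\delta(x),1/|x|)^{1/2}$ on $E$. This gives the compactness.

Let $V$ be the component of $U\setminus\Gamma$ containing $y_\tau$, and extend $G_V(\cdot,y_\tau)$ by $0$. The probability $\pi_\tau$ of reaching $\Gamma$ from $y_\tau$ before leaving $U$ is at most the Riesz mass of this function on $\Gamma$. Testing against a smooth function which equals $1$ on $\Gamma$ and is supported near $\Gamma$, and using $G_V\le G_U$ and \eqref{eq:Gtau}, we get $\pi_\tau\le C/\tau$. Let $\omega_\tau$ be the harmonic measure of $\{u>t\}$ at $y_\tau$. The strong Markov property gives
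\[
\int_Eh\,d\omega_\tau\le\pi_\tau\sup_{\Gamma\cap U}h.
\]
By the Poisson formula in a half-plane, $\tau\,d\omega_\tau/d\nu_t\to1/\pi$ pointwise. So \eqref{eq:super} follows from Fatou's lemma.

Now apply \eqref{eq:super} to $h=1$ and to $h=h_A\circ f^j$, where $h_A$ is taken in $U_j$ and $A$ is $\{|x|\ge R\}$ or $\clD(a,2\rho)$. The set $f^j(\Gamma)$ is compact and lies at a positive distance from $Z$. Hence Beurling's estimates give the required bounds.
\end{proof}

\section{Good points}\label{sec:good}

\begin{defn}
Let $K\ge2$ and let $Y\subset U$ be compact. A point $x\in U$ is \emph{good}, written $x\in\G(K,Y)$, if for some $n\ge0$ we have $F^n(x)\in Y$ and $F^n$ is almost affine on $\D(x,K\delta(x))$.
\end{defn}

Near a good point the basin is a copy, with bounded distortion, of a piece of definite size. We measure the obstruction to this property in one step of the dynamics as follows.

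\begin{defn}
For $x\in E$ let $n\ge1$ be the least integer with $F^n(x)\in E$. Let $R(x)$ be the largest radius such that $F^n$ is univalent on $\D(x,R(x))$, and put
\[
\Phi(x)=\min\big(1,\delta(x)/R(x)\big).
\]
If there is no such $n$, put $\Phi(x)=1$. We call $U$ \emph{regular} if
\begin{equation}\label{eq:regular}
\int_0^\infty\Big(\int_E\Phi\,d\nu_{e^{-s}}\Big)ds<\infty .
\end{equation}
In the parabolic case this is required for all sufficiently small discs $N$.
\end{defn}

\begin{prop}\label{prop:good}
Suppose $U$ is regular. Then for all $K\ge2$ and $\eta>0$ there is a compact set $Y\subset U$ such that
\[
\int_1^k\lambda\{\xi:x_s(\xi)\notin\G(K,Y)\}\,ds\le\eta k\qquad\text{for every }k\ge2.
\]
\end{prop}

\begin{proof}
In the parabolic case take $N$ so small that $\lambda\{\xi:x_s(\xi)\in N\}\le\eta/2$ for all $s$. This is possible by Beurling's estimates. It remains to consider the points $x=x_s(\xi)$ lying in $E$. Let $x=x_0,x_1,\ldots$ be the successive visits of the orbit of $x$ to $E$.

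There is $\varepsilon=\varepsilon(K)\in(0,1)$ with the following property: if $\sum_{i<j}\Phi(x_i)\le\varepsilon$, then the iterate of $F$ taking $x_0$ to $x_j$ is almost affine on $\D(x,K\delta(x))$. Indeed, suppose this holds for all $i<j$. By \eqref{eq:affine} and \eqref{eq:delta}, the iterate taking $x_0$ to $x_i$ maps the disc into $\D(x_i,2K\delta(x_i))$. By the Koebe theorem, the logarithm of the derivative of the next return varies there by at most $CK\Phi(x_i)$. The total variation is at most $CK\varepsilon$, so the induction continues if $\varepsilon$ is small.

Take a small $t\in(0,1)$ and let $Y=E\cap\{u\ge t\}$, which is compact by Lemma~\ref{lem:level}. The numbers $u(x_i)$ are non-decreasing. Suppose that the sum of $\Phi(x_i)$ over the visits with $u(x_i)<t$ is at most $\varepsilon$. Then each of these visits is followed by another one. Since the orbit converges to $\zeta$, it must reach $Y$, and so $x\in\G(K,Y)$.

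Thus, if $x\in E$ is not good, some partial sum exceeds $\varepsilon$. Stopping at the first such sum, we obtain
\[
\varepsilon\le\sum_{n\ge0}\mathbf 1_{A_n}(x)\,\Phi(F^n(x)),
\]
where $A_n$ is the set of $x\in U$ such that $F^n(x)\in E\cap\{u<t\}$ and $F^n$ is almost affine on $\D(x,K\delta(x))$.

Integrate this inequality with respect to $d\lambda\,ds\asymp G\delta^{-2}dA$ over $1\le s\le k$, and substitute $a=F^n(x)$ in the $n$-th term. By \eqref{eq:delta}, we have $|(F^n)'(x)|\delta(x)\asymp\delta(a)$ on $A_n$. Hence the measure of the set of pairs $(s,\xi)$ with $x_s(\xi)\in E\setminus\G(K,Y)$ is at most
\[
\frac C\varepsilon\int_{E\cap\{u<t\}}\frac{\Phi(a)}{\delta(a)^2}\sum_{n\ge0}\sum_{\substack{x\in F^{-n}(a)\\e^{-k}\le G(x)\le1}}G(x)\;dA(a)\le\frac{Ck}\varepsilon\int_{E\cap\{u<t\}}\Phi\,\frac u{\delta^2}\,dA,
\]
where we used Lemma~\ref{lem:count}. By \eqref{eq:coarea} and \eqref{eq:regular}, the last integral tends to $0$ as $t\to0$. For small $t$ the bound is less than $\eta k/2$.
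\end{proof}

\section{Good points for maps of moderate growth}\label{sec:growth}

\begin{prop}\label{prop:growth}
If $f$ satisfies \eqref{eq:growth} or $U$ is bounded, then $U$ is regular.
\end{prop}

\begin{proof}
Fix $\gamma>0$ with $(8p+4m+10)\gamma<1/8$. As $\nu_t(E)\le C$, it is enough to consider large $s$ in \eqref{eq:regular}. Put
\[
t=e^{-s},\qquad\rho=e^{-4\gamma s}.
\]
If \eqref{eq:growth} holds, let $R_s$ be the largest number $R\le s^3$ such that $\ln M(8R,f)\le e^{\gamma s}$. The inequality $R_s<r$ implies $s\le\max(r^{1/3},\gamma^{-1}\ln\ln M(8r,f))$. So, by Fubini's theorem and \eqref{eq:growth},
\begin{equation}\label{eq:Rs}
\int^\infty R_s^{-1/2}\,ds<\infty.
\end{equation}
If $U$ is bounded, let $R_s\ge2$ be a constant such that all $f^j(U)$ lie in $\D(0,R_s)$.

Let $Z$ consist of $\zeta$ and the zeros of $ff'$. By Jensen's formula, $\D(0,2R_s)$ contains at most $Ce^{\gamma s}$ points of $Z$. The differentiated Poisson--Jensen formula for $f'$ in this disc gives
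\[
\Big|\frac{f''(y)}{f'(y)}\Big|\le Ce^{\gamma s}\Big(1+\frac1{\dist(y,Z)}\Big)\qquad\text{for }|y|\le R_s+1.
\]
Suppose that $|y|,|f(y)|\le R_s$ and $\dist(y,Z)\ge\rho$. Then $f$ is almost affine and has no zeros on $\D(y,e^{-6\gamma s})$. By \eqref{eq:affine}, $|f'(y)|\le2R_se^{6\gamma s}$. Hence
\begin{equation}\label{eq:onestep}
f\text{ is univalent and }|f'|\le e^{8\gamma s}\text{ on }\D(y,e^{-6\gamma s}).
\end{equation}

We discard the points $x\in E\cap\{u=t\}$ for which one of the following holds:
\begin{itemize}
\item[(i)] $|f^j(x)|>R_s$ for some $0\le j\le p$,
\item[(ii)] $|x|\le R_s$ and $\delta(x)\ge e^{-s/4}$,
\item[(iii)] $f^j(x)\in\D(a,\rho)$ for some $0\le j\le p$ and some $a\in Z\cap\D(0,2R_s)$ such that $\D(a,2\rho)$ meets $\partial U_j$.
\end{itemize}
By Lemma~\ref{lem:level}, the set (i) has $\nu_t$-measure at most $CR_s^{-1/2}$, and it is empty when $U$ is bounded. The set (iii) has measure at most $Ce^{\gamma s}\rho^{1/2}=Ce^{-\gamma s}$. The set (ii) is covered by $CR_s^2e^{s/2}$ discs of radius $e^{-s/4}/2$ centred at its points. These have bounded hyperbolic diameter in $U$, so by \eqref{eq:ball} the set (ii) has measure at most $Cs^6e^{-s/2}$. In view of \eqref{eq:Rs}, the measure of the discarded set is bounded by an integrable function of $s$.

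Let $x$ be one of the remaining points and put $\sigma=e^{-(8p+6)\gamma s}$, so that $\delta(x)<e^{-s/4}<\sigma$. We show by induction on $j\le p$ that
\[
f^j\text{ is univalent and }|(f^j)'|\le e^{8j\gamma s}\text{ on }\D(x,\sigma).
\]
Assume this for some $j$. Then
\begin{equation}\label{eq:deltaj}
\delta(f^j(x))\le e^{8p\gamma s-s/4}<e^{-s/8}<\rho.
\end{equation}
As (i) and (iii) fail, it follows that $\dist(f^j(x),Z)\ge\rho$. If $j<p$, we can apply \eqref{eq:onestep} to $y=f^j(x)$. Since $f^j(\D(x,\sigma))\subset\D(y,e^{-6\gamma s})$, we get the assertion for $j+1$.

If $F(x)\in E$, this shows that $R(x)\ge\sigma$. Otherwise $y=F(x)$ lies in $N$. We have $|y-\zeta|\ge\rho$, and $\delta(y)\le c\rho^{m+1}$ by \eqref{eq:deltaj}. By Lemma~\ref{lem:parab}, the orbit of $y$ returns to $E$ by an iterate which is univalent on $\D(y,c\rho^{m+1})$. Hence $R(x)\ge\min(\sigma,c\rho^{m+1}e^{-8p\gamma s})$.

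In both cases $R(x)\ge e^{-s/8}$, so $\Phi(x)\le e^{-s/8}$. Since $\nu_t(E)\le C$, we obtain \eqref{eq:regular}.
\end{proof}

\section{Oscillation of the Riemann map}\label{sec:osc}

The first lemma is a variant of results of H.~Brolin \cite{Br} and Yu.~Azarina \cite{A} on invariant analytic curves (see also \cite{BKMPZ}). We include a proof, since we need it for one-sided arcs and for parabolic basins.

\begin{lem}\label{lem:arc}
The map $\varphi$ does not extend holomorphically to a neighbourhood of any point of $\T$.
\end{lem}

\begin{proof}
A theorem of I.~N.~Baker and J.~Weinreich \cite{BW} states that if an invariant attracting or parabolic basin of a transcendental entire function is unbounded, then $\infty$ belongs to the impression of each of its prime ends. So we may assume that $U$ is bounded.

Then $g=\varphi^{-1}\circ F\circ\varphi$ is a finite Blaschke product. Its degree $d$ is at least $2$ and its Julia set is $\T$. In the parabolic case this follows from \eqref{eq:step}, which excludes automorphisms and also an attracting or simple parabolic fixed point on $\T$. The exterior of $\clD$ is attracted to a fixed point $\zeta^*$ of $g$. We have $\zeta^*=\infty$ in the attracting case and $\zeta^*\in\T$ in the parabolic case.

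Suppose $\varphi$ extends across an open arc $I$. We have $g^n(I)=\T$ for large $n$, and $g$ has no critical points on $\T$. So the equation $\varphi\circ g^n=F^n\circ\varphi$ extends $\varphi$ to a disc $\D(0,r)$ with $r>1$. Let $B$ be a small closed spherical disc centred at $\zeta^*$, and take $n$ so large that $g^n(\clC\setminus\D(0,r))\subset B$. The function
\[
z\longmapsto d^{-n}\sum_{g^n(w)=z}F^n(\varphi(w)),
\]
with preimages counted with multiplicity, is holomorphic on $\clC\setminus B$ and equals $\varphi$ on $\D\setminus B$.

In the parabolic case we can take $B\subset\D(0,r)$. Then $\varphi$ extends holomorphically to $\clC$, which is impossible.

In the attracting case $\varphi$ extends to an entire function, and $\varphi\circ g=F\circ\varphi$ off the poles of $g$. As $F$ is transcendental, so is $\varphi$. If $g$ had a finite pole, $\varphi$ would be bounded near $\infty$. Hence $g(z)=e^{i\theta}z^d$. By the Casorati--Weierstrass theorem, $\varphi$ maps some closed disc $B'\subset\{|z|>1\}$ into $U$. Then $\varphi\circ g^n=F^n\circ\varphi$ is bounded on $B'$, uniformly in $n$. But the sets $g^n(B')$ contain arbitrarily large circles centred at $0$. So $\varphi$ is constant, a contradiction.
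\end{proof}

Let $b=\ln(\varphi'/\varphi'(0))$, with $b(0)=0$, and put
\[
Q(z)=\int_{\D(z,(1-|z|)/2)}|b'|^2\,dA .
\]

\begin{lem}\label{lem:wiggle}
For every compact set $Y\subset U$ there are $c>0$ and $r<1$ such that $Q(z)\ge c$ whenever $|z|>r$ and $\varphi(z)\in\G(20,Y)$.
\end{lem}

\begin{proof}
Otherwise there are points $z_i=|z_i|\xi_i$ with $|z_i|\to1$, $Q(z_i)\to0$ and $\varphi(z_i)\in\G(20,Y)$. Let $n_i$ be the corresponding times. Put $a_i=(1-|z_i|)\xi_i\varphi'(z_i)$ and
\[
\varphi_i(w)=\frac{\varphi(z_i+(1-|z_i|)\xi_iw)-\varphi(z_i)}{a_i},\qquad h_i(w)=F^{n_i}(\varphi(z_i)+a_iw).
\]
The maps $\varphi_i$ are normalised univalent maps on discs which exhaust the half-plane $H=\{\re w<1\}$. Since $Q(z_i)\to0$, they converge to the identity. By the Carath\'eodory kernel theorem, every compact subset of $H$ lies in $(U-\varphi(z_i))/a_i$ for large $i$, and every point of $\partial H$ is a limit of boundary points of these domains.

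By \eqref{eq:koebe}, the maps $h_i$ are almost affine on $\D(0,5)$. We have $h_i(0)\in Y$, and $|h_i'(0)|\asymp\delta(h_i(0))$ by \eqref{eq:koebe} and \eqref{eq:delta}. So a subsequence converges to a univalent map $h$ on $\D(0,5)$. By Hurwitz's theorem $h$ maps $H\cap\D(0,5)$ into $U$, and it maps $\partial H\cap\D(0,5)$ into $J(f)$.

Consequently $|\varphi^{-1}\circ h|$ tends to $1$ at this segment, and $\varphi^{-1}\circ h$ extends across it by reflection. Near a point of the segment which is not critical for the extension, the formula $\varphi=h\circ(\varphi^{-1}\circ h)^{-1}$ extends $\varphi$ across an arc of $\T$. This contradicts Lemma~\ref{lem:arc}.
\end{proof}

\begin{prop}\label{prop:high}
If $U$ is regular, then there are $c_0,c_1>0$ such that for all large $s$,
\[
\lambda\{\xi:|\varphi'(r_s\xi)|\ge e^{c_1\sqrt s}\}\ge c_0.
\]
\end{prop}

\begin{proof}
By the Littlewood--Paley identity and Fubini's theorem,
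\[
\int_\T|b(r_s\xi)|^2d\lambda=\frac2\pi\int_{|z|<r_s}|b'(z)|^2\ln\frac{r_s}{|z|}\,dA\ge c\int_1^{s-3}\!\int_\T Q(r_\tau\xi)\,d\lambda\,d\tau .
\]
Proposition~\ref{prop:good}, with $K=20$ and $\eta=1/2$, and Lemma~\ref{lem:wiggle} show that this is at least $cs$ for large $s$. On the other hand, $(1-|z|^2)|b'(z)|\le6$. So Makarov's inequality for Bloch functions \cite[Theorem~8.9]{Po} gives
\[
\int_\T|b(r_s\xi)|^{2n}d\lambda\le C s^n,\qquad n=1,2.
\]

Put $X(\xi)=\re b(r_s\xi)$. Since $b(0)=0$, we have $\int X\,d\lambda=0$ and $\int X^2d\lambda=\frac12\int|b(r_s\xi)|^2d\lambda\asymp s$. By the H\"older inequality,
\[
\int X^+d\lambda=\frac12\int|X|\,d\lambda\ge\frac{(\int X^2d\lambda)^{3/2}}{2(\int X^4d\lambda)^{1/2}}\ge c\sqrt s .
\]
The Paley--Zygmund inequality for $X^+$ now shows that $X\ge c\sqrt s/2$ on a set of measure bounded away from $0$. As $|\varphi'(r_s\xi)|=|\varphi'(0)|e^{X(\xi)}$, the assertion follows.
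\end{proof}

We also need a standard length--area estimate.

\begin{lem}\label{lem:tail}
For every $\eta>0$ there is $L\ge1$ such that, for each $s\ge1$,
\begin{equation}\label{eq:tail}
\{x_\tau(\xi):\tau\ge s\}\subset\D\big(x_s(\xi),L\,\delta(x_s(\xi))\big)
\end{equation}
for all $\xi$ outside a set of measure at most $\eta$.
\end{lem}

\begin{proof}
Divide $\T$ into arcs $I$ of length comparable to $e^{-s}$. For each $I$ choose a point $x_I\in x_s(I)$. By the Koebe theorem, $x_s(I)\subset\D(x_I,C\delta(x_I))$ and $\delta\asymp\delta(x_I)$ on $x_s(I)$. If \eqref{eq:tail} fails for $\xi\in I$ and $L$ is large, then the curve in \eqref{eq:tail} crosses the annulus $\{C\delta(x_I)<|x-x_I|<cL\delta(x_I)\}$.

In the metric $|dx|/|x-x_I|$ on this annulus, the curve has length at least $\Lambda=\ln(cL/C)$, while the annulus has area $2\pi\Lambda$. Apply the Cauchy--Schwarz inequality on the radial segments $[r_s\xi,\xi)$ and integrate over the set $I'$ of such $\xi$. This gives $\Lambda^2\lambda(I')\le Ce^{-s}\Lambda$. It remains to sum over $I$ and take $L$ large.
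\end{proof}

\section{Construction of the repeller}\label{sec:bowen}

\begin{thm}\label{thm:regular}
If $U$ is regular, then the assertions \textup{(a)} and \textup{(b)} of Theorem~A hold.
\end{thm}

\begin{proof}
We prove (a) in three steps, and then (b).

\subsubsection*{Step $1$. Two good points on one radius}
Take $c_0,c_1$ from Proposition~\ref{prop:high} and put $\eta=c_0/6$. Take $L$ from Lemma~\ref{lem:tail}, set $K=20L$, and take $Y$ from Proposition~\ref{prop:good}. There is a sequence $s_i\to\infty$ such that $x_{s_i}(\xi)\in\G(K,Y)$ outside a set of measure $2\eta$. Hence, for large $i$, the set of $\xi$ for which
\[
x_{s_i}(\xi)\in\G(K,Y),\qquad|\varphi'(r_{s_i}\xi)|\ge e^{c_1\sqrt{s_i}},\qquad\text{\eqref{eq:tail} holds with }s=s_i
\]
has measure at least $c_0/2$.

For a good point $x$ let $n(x)$ be the least time allowed in the definition, and put $y(x)=F^{n(x)}(x)$. Cover $Y$ by finitely many discs of radius $\min_Y\delta/100$. After passing to a subsequence, one of them, say $\Delta$, has the following property: the set $H_i$ of those $\xi$ as above for which $y(x_{s_i}(\xi))\in\Delta$ has measure bounded away from $0$.

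There is an index $i_0$ with $\limsup_i\lambda(H_{i_0}\cap H_i)>0$, since otherwise we could select arbitrarily many almost disjoint sets $H_i$. Divide $H_{i_0}$ into finitely many parts of small diameter. We find a part $A$ with
\[
\limsup_{i\to\infty}\lambda(A\cap H_i)>0,
\]
and a point $x_*\in x_{s_{i_0}}(A)$ such that $x_{s_{i_0}}(A)\subset\D(x_*,\delta_*/2)$, where $\delta_*=\delta(x_*)$. By \eqref{eq:tail}, each point $x_s(\xi)$ with $\xi\in A$ and $s\ge s_{i_0}$ can be joined to $x_*$ by a path in $U\cap\D(x_*,2L\delta_*)$. Put
\[
D=\D(x_*,3L\delta_*).
\]
From now on the constants may depend on all these choices, but not on $i$.

\subsubsection*{Step $2$. The iterated function system}
Let $s=s_i$ be large, with $\lambda(A\cap H_i)\ge c$. Choose $e^{-s}$-separated points $\xi\in A\cap H_i$, at least $ce^s$ in number. By \eqref{eq:koebe}, the corresponding points $x=x_s(\xi)$ satisfy $\delta(x)\ge\frac14e^{-s+c_1\sqrt s}$. They lie in $D$ and leave every compact subset of $U$, so $\delta(x)\to0$ uniformly as $s\to\infty$. Dividing the values of $\delta$ into $O(s)$ dyadic intervals, we find a number $d\ge\frac14e^{-s+c_1\sqrt s}$ and at least $ce^s/s$ of these points with $d\le\delta(x)\le2d$.

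The points are uniformly separated in the hyperbolic metric of $U$, so the discs $\D(x,cd)$ are disjoint. Keeping a fixed proportion of them, we obtain points $x_1,\ldots,x_M$ at mutual distances greater than $5Kd$, with
\begin{equation}\label{eq:Md}
Md\ge c\,e^{c_1\sqrt s}/s .
\end{equation}
For large $s$, the discs $D_k=\D(x_k,K\delta(x_k))$ have disjoint closures contained in $D$.

Put $h_*=F^{n(x_*)}$, $h_k=F^{n(x_k)}$, $y_*=h_*(x_*)$ and $y_k=h_k(x_k)$. By \eqref{eq:affine} and \eqref{eq:delta},
\[
h_*(\overline D)\subset\D(y_*,4L\delta(y_*)),\qquad h_k(D_k)\supset\D(y_k,16L\delta(y_k)).
\]
Since $y_*,y_k\in\Delta$, we have $|y_*-y_k|\le\delta(y_k)/50$. Thus the first of these discs lies in the second, and we can define univalent maps
\[
\psi_k=(h_k|_{D_k})^{-1}\circ h_*:\overline D\to D_k .
\]
By \eqref{eq:delta}, $|\psi_k'|\asymp d/\delta_*$ on $\overline D$. In view of \eqref{eq:Md}, we can fix $s$ so large that
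\[
\max_{\overline D}|\psi_k'|<\frac12\quad\text{for all }k,\qquad\sum_{k=1}^M\min_{\overline D}|\psi_k'|>1 .
\]
We may also assume $n(x_k)>n(x_*)$, because finitely many iterates of $F$ cannot take points of $D$ arbitrarily close to $J(f)$ into $Y$.

Let $X_0$ be the limit set of the system $\{\psi_k\}$. By Bowen's formula (see \cite{PU}), $\dim_HX_0$ is the unique zero of the strictly decreasing pressure function of the system. Its value at $1$ is at least $\ln\sum_k\min|\psi_k'|>0$. Hence $\dim_HX_0>1$.

\subsubsection*{Step $3$. The limit set lies in $\partial U$}
Since $h_k\circ\psi_k=h_*$, the maps $\psi_k$ preserve both the Julia set and the Fatou set. The disc $D$ contains a point of $J(f)$, so $X_0\subset J(f)$.

By \eqref{eq:affine} and \eqref{eq:delta}, the point $\psi_k(x_*)=(h_k|_{D_k})^{-1}(y_*)$ lies in $\D(x_k,\delta(x_k))\subset U\cap D$. So by Step~1 there is a path $\gamma_k\subset U\cap D$ from $x_*$ to $\psi_k(x_*)$. For any sequence $k_1,k_2,\ldots$, the paths
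\[
\gamma_{k_1},\quad\psi_{k_1}(\gamma_{k_2}),\quad\psi_{k_1}\circ\psi_{k_2}(\gamma_{k_3}),\quad\ldots
\]
form a curve in the Fatou set, which starts at $x_*$ and converges to the point of $X_0$ coded by the sequence. This curve lies in $U$. Hence all points of $X_0$ are accessible points of $\partial U$, and the same holds for their images under the iterates of $F$.

Finally, put $l_k=n(x_k)-n(x_*)$. The map $F^{l_k}$ takes $h_*(\psi_k(X_0))$ onto $h_*(X_0)$, and $h_*$ conjugates it to the expanding map $\psi_k^{-1}$. Therefore
\[
X=\bigcup_{k=1}^M\ \bigcup_{j=0}^{l_k-1}F^j\big(h_*(\psi_k(X_0))\big)
\]
is a conformal repeller of $F$ in $\partial U$, with $\dim_HX>1$. This proves (a).

\subsubsection*{Proof of \textup{(b)}}
If $\varphi'$ has a finite non-zero angular limit at $\xi$, then $Q(r_s\xi)\to0$ by the Cauchy estimates. On the other hand, by Proposition~\ref{prop:good} and Lemma~\ref{lem:wiggle}, for every $\eta>0$ we have $\limsup_{s\to\infty}Q(r_s\xi)>0$ on a set of measure at least $1-2\eta$. So at almost every point of $\T$ the function $\varphi'$ has no finite non-zero angular limit. By theorems of McMillan, Makarov and Pommerenke (see \cite[Chapter~VI]{GM}), this implies that harmonic measure is concentrated on a set of zero length.
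\end{proof}

To pass to the other components of the basin, denote by $\partial_aW$ the set of finite accessible boundary points of a domain $W$.

\begin{lem}\label{lem:pre}
Suppose $f$ has finitely many asymptotic values. If $W,W'$ are Fatou components with $f(W)\subset W'$, then $\dim_H\partial_aW\ge\dim_H\partial_aW'$.
\end{lem}

\begin{proof}
Let $y\in\partial_aW'$ be a point which is not an asymptotic value. Choose a curve in $W'$ which starts in $f(W)$, converges to $y$, and avoids the countable set of critical and asymptotic values. It lifts under $f$ to a curve in $W$. The cluster set of the lift is a connected subset of $f^{-1}(y)\cup\{\infty\}$, so it is a single point. This point is finite, since $y$ is not an asymptotic value. Thus $f(\partial_aW)$ contains all but finitely many points of $\partial_aW'$. As $f$ is locally Lipschitz, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\rm A]
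The assertions (a) and (b) follow from Proposition~\ref{prop:growth} and Theorem~\ref{thm:regular}. If $f$ has finite order, then it satisfies \eqref{eq:growth}, and by the Denjoy--Carleman--Ahlfors theorem it has finitely many asymptotic values. The last assertion now follows from (a) and Lemma~\ref{lem:pre} by induction.
\end{proof}

\section{Basins of finite degree for maps in $\SSS$}\label{sec:S}

For maps in $\SSS$ the size of the domain of univalence is estimated in the image, by means of inverse branches, and the growth of $f$ plays no role.

\begin{prop}\label{prop:S}
If $f\in\SSS$ and $F$ has finite degree on $U$, then $U$ is regular.
\end{prop}

\begin{proof}
The set $Z=\Sing(F)\cup\{\zeta\}$ is finite. For large $s$ put $t=e^{-s}$ and $\rho=e^{-s/(8m+16)}$. We discard the points $x\in E\cap\{u=t\}$ for which $y=F(x)$ satisfies one of the following:
\begin{itemize}
\item[(i)] $|y|>s^3$,
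\item[(ii)] $|y|\le s^3$ and $\delta(y)\ge e^{-s/4}$,
\item[(iii)] $y\in\D(a,\rho)$ for some $a\in Z\cap\partial U$.
\end{itemize}
By Lemma~\ref{lem:level}, the sets (i) and (iii) have $\nu_t$-measure at most $Cs^{-3/2}$ and $C\rho^{1/2}$, respectively. The points $y$ in (ii) are covered by $Cs^6e^{s/2}$ sets of bounded hyperbolic diameter. As $F|_U$ is conjugate to a finite Blaschke product, the preimage in $U$ of each of them is a union of boundedly many sets of bounded hyperbolic diameter. So by \eqref{eq:ball} the set (ii) has measure at most $Cs^6e^{-s/2}$. All three bounds are integrable in $s$.

For the remaining points, $\delta(y)<e^{-s/4}$. The points of $Z\setminus\partial U$ are at a fixed distance from $\partial U$, so $\dist(y,Z)\ge\rho$. Hence there is an inverse branch $h$ of $F$ on $\D(y,\rho)$ with $h(y)=x$. Put $\rho'=c\rho^{m+1}$, with $c$ small. If $y\in N$, then by Lemma~\ref{lem:parab} the orbit of $y$ returns to $E$ by an iterate which is univalent on $\D(y,\rho')$. Whether or not $y\in N$, the Koebe theorem gives
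\[
R(x)\ge|h'(y)|\rho'/4,\qquad\delta(x)\le C|h'(y)|\delta(y),
\]
where the second inequality holds because $h$ maps points of $J(f)$ into $J(f)$. Thus $\Phi(x)\le C\delta(y)/\rho'\le Ce^{-s/8}$. Since $\nu_t(E)\le C$, we obtain \eqref{eq:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\rm B]
Combine Proposition~\ref{prop:S}, Theorem~\ref{thm:regular} and Lemma~\ref{lem:pre}.
\end{proof}

\begin{thebibliography}{BKMPZ}

\bibitem[ABC]{ABC} A.~Avila, X.~Buff and A.~Ch\'eritat, \emph{Siegel disks with smooth boundaries}, Acta Math. 193 (2004), 1--30.

\bibitem[A]{A} Yu.~V.~Azarina, \emph{Invariant analytic curves for entire functions}, Siberian Math. J. 30 (1989).

\bibitem[BW]{BW} I.~N.~Baker and J.~Weinreich, \emph{Boundaries which arise in the dynamics of entire functions}, Rev. Roumaine Math. Pures Appl. 36 (1991), 413--420.

\bibitem[BKMPZ]{BKMPZ} K.~Bara\'nski, B.~Karpi\'nska, D.~Mart\'i-Pete, L.~Pardo-Sim\'on and A.~Zdunik, \emph{On the dimension of the boundaries of attracting basins of entire maps}, arXiv:2504.11142.

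\bibitem[BKZ1]{BKZ1} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Dimension properties of the boundaries of exponential basins}, Bull. Lond. Math. Soc. 42 (2010), 210--220.

\bibitem[BKZ2]{BKZ2} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Bowen's formula for meromorphic functions}, Ergodic Theory Dynam. Systems 32 (2012), 1165--1189.

\bibitem[BD]{BD} W.~Bergweiler and J.~Ding, \emph{On the boundary of an immediate attracting basin of a hyperbolic entire function}, arXiv:2407.19963.

\bibitem[Bi]{Bi} C.~J.~Bishop, \emph{A transcendental Julia set of dimension $1$}, Invent. Math. 212 (2018), 407--460.

\bibitem[BJ]{BJ} C.~J.~Bishop and P.~W.~Jones, \emph{Wiggly sets and limit sets}, Ark. Mat. 35 (1997), 201--224.

\bibitem[Bo]{Bo} R.~Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math. IH\'ES 50 (1979), 11--25.

\bibitem[Br]{Br} H.~Brolin, \emph{Invariant sets under iteration of rational functions}, Ark. Mat. 6 (1965), 103--144.

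\bibitem[BE]{BE} X.~Buff and A.~Epstein, \emph{A parabolic Pommerenke--Levin--Yoccoz inequality}, Fund. Math. 172 (2002), 249--289.

\bibitem[DM]{DM} C.~I.~Doering and R.~Ma\~n\'e, \emph{The dynamics of inner functions}, Ensaios Mat. 3, Soc. Brasil. Mat., 1991.

\bibitem[GX]{GX} Y.~Gao and L.~Xu, \emph{Dimension dichotomy of connected Julia sets}, arXiv:2612.05621.

\bibitem[GM]{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem[HL]{HL} W.~K.~Hayman and E.~F.~Lingham, \emph{Research problems in function theory}, Springer, 2019.

\bibitem[IU]{IU} O.~Ivrii and M.~Urba\'nski, \emph{Inner functions and laminations}, preprint.

\bibitem[J]{J} A.~Jov\'e, \emph{Pesin theory for transcendental maps and applications}, arXiv:2410.19703.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

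\bibitem[Po]{Po} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[P1]{P1} F.~Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of rational functions}, Trans. Amer. Math. Soc. 351 (1999), 2081--2099.

\bibitem[P2]{P2} F.~Przytycki, \emph{On the hyperbolic Hausdorff dimension of the boundary of a basin of attraction for a holomorphic map and of quasirepellers}, Bull. Pol. Acad. Sci. Math. 54 (2006), 41--52.

\bibitem[PU]{PU} F.~Przytycki and M.~Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge University Press, 2010.

\bibitem[PZ]{PZ} F.~Przytycki and A.~Zdunik, \emph{Density of periodic sources in the boundary of a basin of attraction for iteration of holomorphic maps: geometric coding trees technique}, Fund. Math. 145 (1994), 65--77.

\bibitem[Z1]{Z1} A.~Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. 99 (1990), 627--649.

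\bibitem[Z2]{Z2} A.~Zdunik, \emph{Harmonic measure versus Hausdorff measures on repellers for holomorphic maps}, Trans. Amer. Math. Soc. 326 (1991), 633--652.

\end{thebibliography}

\end{document}
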